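\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Projective Legendrian Subvarieties of Non-minimal Nilpotent Orbits]{Classification of Projective Legendrian Subvarieties of Non-minimal Nilpotent Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}{Problem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Omin}{\Ocal_{\mathrm{min}}}
\newcommand{\sfr}{\mathfrak{s}}
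\newcommand{\kfr}{\mathfrak{k}}
\newcommand{\lfr}{\mathfrak{l}}
\newcommand{\slfr}{\mathfrak{sl}}
\newcommand{\sofr}{\mathfrak{so}}
\newcommand{\spfr}{\mathfrak{sp}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{abstract}
Let $Z$ be a nilpotent orbit of dimension $2n+1$ in a projectivized complex simple Lie algebra, other than the adjoint variety. We prove that every projective subvariety of $Z$ has dimension at most $n$, and that those of dimension $n$ are exactly the homogeneous Legendrian subvarieties classified by Kwon. Thus homogeneity, smoothness and the Legendrian condition all follow from the dimension. For semi-simple Lie algebras, we determine which non-projective nilpotent orbits admit non-equivariant Legendrian embeddings of rational homogeneous spaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

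The ground field is $\CC$. Let $\sfr$ be a semi-simple Lie algebra with adjoint group $S$. Every nilpotent orbit $Z\subset\PP(\sfr)$ carries an $S$-invariant contact structure, and Kwon \cite{Kwon} classified the smooth projective Legendrian subvarieties of $Z$ that are homogeneous under their stabilizers in $S$. We study the same question without the symmetry assumption.

\begin{prob}\label{prob:main}
Given a nilpotent orbit $Z\subset\PP(\sfr)$, find all of its projective Legendrian subvarieties, possibly singular.
\end{prob}

If $Z$ is projective, that is, an adjoint variety, one cannot expect a list. For example, the conormal variety of any proper subvariety of $\PP^{m}$ is Legendrian in the adjoint variety of $\slfr(m+1)$, and every smooth projective curve has a Legendrian embedding into $\PP^{3}$ \cite{Bryant}. The other orbits turn out to behave in the opposite way. Theorem \ref{thm:simple} solves Problem \ref{prob:main} for all of them when $\sfr$ is simple, and Theorem \ref{thm:semisimple} treats the non-simple case.

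\subsection{Preliminaries}

Let $b$ be the Killing form of $\sfr$, and write $\dim Z=2n+1$. At a point $[e]\in Z$, the contact hyperplane $D_{[e]}$ is the image of $\{x\in\sfr: b(x,e)=0\}$ under the natural surjection $\sfr\to T_{[e]}Z$ \cite{Beauville}. A subvariety of $Z$ is \emph{Legendrian} if it has dimension $n$ and its smooth locus is tangent to $D$. In particular, for an algebraic subgroup $K\subset S$ with Lie algebra $\kfr$,
\begin{equation}\label{eq:integral}
K\cdot[e]\ \text{ is tangent to }D\quad\Longleftrightarrow\quad b(\kfr,e)=0 .
\end{equation}

Suppose that $Z$ is not projective and lies in no $\PP(\mathfrak{i})$ with $\mathfrak{i}$ a proper ideal. Kwon's theorem \cite[Theorem 1.2]{Kwon} states that the smooth projective Legendrian subvarieties of $Z$ homogeneous under their stabilizers are, up to $\Aut(\sfr)$, exactly the varieties (a)--(f) of Theorem \ref{thm:simple} and the graphs
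\begin{equation}\label{eq:graph}
\{[y-\phi(y)]: y\in\Omin(\sfr_{1})\}\subset\PP(\sfr_{1}\oplus\sfr_{2}),
\end{equation}
where $\phi:\sfr_{1}\to\sfr_{2}$ is an isomorphism of simple Lie algebras and $\Omin$ is the minimal nilpotent orbit. His proof uses homogeneity from the start, in order to describe the Legendre moduli space.

Dimension bounds for projective subvarieties of $Z$ can be drawn from the theory of degeneracy loci. By a theorem of Lazarsfeld (see \cite[Theorem 1.4]{IL}), a projective variety of $N\times N$ matrices of constant rank $r$ has dimension at most $2(N-r)$. For symmetric matrices the bound is $N-r$ \cite{IL,Graham}; this gives the inequality of Theorem \ref{thm:simple} for the orbit in (b).

\subsection{Main results and outline}

For simple Lie algebras, the three hypotheses on the subvariety in Kwon's theorem can be replaced by its dimension alone.

\begin{theorem}\label{thm:simple}
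Let $\sfr$ be a simple Lie algebra, and $Z\subset\PP(\sfr)$ a nilpotent orbit of dimension $2n+1$ other than the adjoint variety. Every projective subvariety $O\subset Z$ satisfies $\dim O\le n$. If $\dim O=n$, then $O$ is smooth, Legendrian, and homogeneous under its stabilizer in $S$. Equality holds if and only if, up to an automorphism of $\sfr$, $O$ is the highest weight orbit in $\PP(\lfr^{\perp})$ for one of the following subalgebras $\lfr\subset\sfr$:
\begin{enumerate}
\item[(a)] $\spfr(2l)\subset\slfr(2l)$, $l\ge2$. Here $Z=Z_{[2^{2},1^{2l-4}]}$ and $O\simeq\mathrm{IG}(2,\CC^{2l})$.
\item[(b)] $\spfr(2p)\oplus\spfr(2l-2p)\subset\spfr(2l)$, $1\le p<l$. Here $Z=Z_{[2^{2},1^{2l-4}]}$ and $O\simeq\PP^{2p-1}\times\PP^{2l-2p-1}$.
\item[(c)] $\sofr(N-1)\subset\sofr(N)$, $N\ge5$. Here $Z=Z_{[3,1^{N-3}]}$ and $O\simeq\QQ^{N-3}$.
\item[(d)] $G_{2}\subset\sofr(7)$. Here $Z=Z_{[3,2^{2}]}$ and $O\simeq\QQ^{5}$.
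\item[(e)] $\sofr(9)\subset F_{4}$. Here $Z=Z_{\tilde A_{1}}$ and $O\simeq\mathrm{OG}(4,\CC^{9})$.
\item[(f)] $F_{4}\subset E_{6}$. Here $Z=Z_{2A_{1}}$ and $O$ is a smooth hyperplane section of the Cayley plane.
\end{enumerate}
\end{theorem}

For non-simple Lie algebras, homogeneity can fail.

\begin{theorem}\label{thm:semisimple}
Let $\sfr$ be semi-simple but not simple, and $Z\subset\PP(\sfr)$ a nilpotent orbit of dimension $2n+1$ that lies in no $\PP(\mathfrak i)$ with $\mathfrak i$ a proper ideal. Let $O\subset Z$ be a projective subvariety.
\begin{enumerate}
\item We have $\dim O\le n$. If equality holds, then $\sfr=\sfr_{1}\oplus\sfr_{2}$ with $\sfr_{i}$ simple, $Z=\PP(\Omin(\sfr_{1})\times\Omin(\sfr_{2}))$, and $\dim\Omin(\sfr_{1})=\dim\Omin(\sfr_{2})$.
\item Suppose that $Z$ is as in (1) and $\sfr_{i}=\spfr(V_{i})$ with $\dim V_{i}=2l\ge2$. The projective Legendrian subvarieties of $Z$ are the images, under $[v_{1}+v_{2}]\mapsto[v_{1}^{2}+v_{2}^{2}]$, of the closed Legendrian subvarieties of $\PP(V_{1}\oplus V_{2})$ that avoid $\PP(V_{1})\cup\PP(V_{2})$. Every non-linear closed Legendrian subvariety of $\PP^{4l-1}$ is isomorphic to such an image that is not homogeneous under its stabilizer.
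\item Suppose that $Z$ is as in (1) and that $\sfr_{1},\sfr_{2}$ are not both of type $C$. If $O$ is Legendrian and $\Aut(O)^{0}$ is transitive on $O$, then $\sfr_{1}\simeq\sfr_{2}$ and $O$ is a graph \eqref{eq:graph}.
\end{enumerate}
\end{theorem}

In (3), $\Aut(O)$ is the automorphism group of the abstract variety, and no compatibility with $S$ is assumed. We do not know whether this last hypothesis can be removed. It is the only case of Problem \ref{prob:main} for non-projective orbits that we leave open; see Problem \ref{prob:open}.

In Section \ref{sec:bound}, we subtract smaller nilpotent elements from the points of $O$. This gives a finite morphism, and hence a bound on $\dim O$. In Section \ref{sec:root}, we show that the bound is less than $n$ apart from four cases. In the principal case, a subvariety of dimension $n$ produces a multivalued map $y\mapsto z$ from $\Omin$ to itself with $[y,z]=0$.

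In Section \ref{sec:descent}, we restrict to lines to prove that such a map is single-valued modulo $y$. The idea comes from the work of Hwang and Mok \cite{HM} and Hwang \cite{Hwang} on deformations of maps onto Fano manifolds. In Section \ref{sec:extremal}, we recover an involution of $\sfr$ from this map, and treat the remaining cases. This reverses a construction of Panyushev \cite{Pa1,Pa2}, who starts from an involution whose $(-1)$-eigenspace misses $\Omin$ and shows that the two components of an element of $\Omin$ commute.

Section \ref{sec:proof} completes the proofs and gives two corollaries. One lists the orbits of simple Lie algebras that contain a projective Legendrian subvariety. The other lists the non-projective orbits with non-equivariant Legendrian embeddings of rational homogeneous spaces.

\subsection{Conventions}

Varieties are irreducible and reduced. Type $C$ includes $A_{1}=C_{1}$ and $B_{2}=C_{2}$, and all roots of a simply laced algebra are called long. Orbits are labeled as in \cite{CM}, and roots as in Bourbaki. For a root $\alpha$, we write $E_{\alpha}$ for a root vector and $h_{\alpha}$ for the coroot.

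We write $Z=\PP(\Ocal)$ and $\partial\Ocal=\overline{\Ocal}\setminus\Ocal$. The adjoint variety of a simple $\sfr$ is $X=\PP(\Omin)$, the hyperplane bundle is $\Lcal$, and $\widehat O$ is the affine cone over $O$. We often use that a linear projection is finite on a closed cone that meets its kernel only at $0$.

\section{A dimension bound for projective subvarieties}\label{sec:bound}

Fix $e\in\Ocal$ and an $\slfr_{2}$-triple containing it, with semi-simple element $h$. Let $\sfr(j)$ be the $j$-eigenspace of $\ad h$. Let $S_{0}\subset P\subset S$ be the connected subgroups with Lie algebras $\sfr(0)$ and $\sfr(\ge0)$. We use the following standard facts \cite[Chapters 3--4]{CM}. The stabilizer $S_{[e]}$ lies in $P$. The orbit $S_{0}e$ is open in $\sfr(2)$, and $Pe=S_{0}e+\sfr(\ge3)$. The space $\sfr(j)$ has even dimension for odd $j$, and
\begin{equation}\label{eq:n}
2n+2=\dim\Ocal=2\dim\sfr(\ge2)+\dim\sfr(1).
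\end{equation}
For $x\in\sfr(\ge2)$ with component $x_{2}\in\sfr(2)$, put
\[
\Delta(x):=\det\big((\ad x_{2})^{2}:\sfr(-2)\to\sfr(2)\big),
\]
computed in fixed bases. This is a $P$-semi-invariant polynomial with $\Delta(e)\neq0$.

\begin{lemma}\label{lem:Delta}
Let $x\in\sfr(\ge2)$. If $\Delta(x)\ne0$ then $x\in Pe$, and if $\Delta(x)=0$ then $x\in\partial\Ocal$.
\end{lemma}

\begin{proof}
If $\Delta(x)\neq0$, then $[\sfr(0),x_{2}]=\sfr(2)$, so $x_{2}\in S_{0}e$ and $x\in Pe$. In any case $x\in\overline{Pe}\subset\overline\Ocal$. If $x\in\Ocal$, its centralizer has dimension $\dim\sfr(0)+\dim\sfr(1)$, so $\dim Px\ge\dim\sfr(\ge2)$. Then $Px=Pe$ and $\Delta(x)\ne0$.
\end{proof}

Let $O\subset Z$ be a projective subvariety, and let $0\ne y\in\sfr(2)$. Define
\[
\nu(y):=\dim[\sfr(<0),y],\qquad Y:=\overline{Py},\qquad F:=\{y'\in Y:\Delta(e-y')=0\}.
\]
The variety $Y$ is a cone, because $\exp(\CC h)$ rescales $y$. The set $F$ is stable under the stabilizer of $e$. Let $\Gamma\subset\sfr\oplus\sfr$ be the closure of
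\[
\Gamma^{\circ}:=\{(gy',\,ge-gy') : y'\in F,\ g\in S,\ ge\in\widehat O\}.
\]

\begin{proposition}\label{prop:bound}
The set $\Gamma$ is a cone of dimension $\dim O+\dim Y$, and the first projection $\Gamma\to\overline{Sy}$ is finite. Consequently $\dim O\le\nu(y)$, and the projection is surjective if equality holds.
\end{proposition}

\begin{proof}
We first show that $y'\mapsto\Delta(e-y')$ is not constant on $Y$. Otherwise $d\Delta_{e}$ vanishes on the span $V'$ of $S_{0}y$. By semi-invariance, $d\Delta$ vanishes on $V'$ at all points of $S_{0}e$, so $\Delta|_{\sfr(2)}$ is invariant under translation by $V'$. Let $V''\subset\sfr(2)$ be an $S_{0}$-stable complement of $V'$. The $V''$-component $e''$ of $e$ has $\Delta(e'')\neq0$. Thus $S_{0}e''\subset V''$ is open in $\sfr(2)$, which is absurd.

Since $Y$ is a cone, it follows that $F$ is non-empty, of pure codimension one in $Y$. The sum map makes $\Gamma^{\circ}$ a fiber bundle over $\widehat O\setminus\{0\}$ with fiber $F$, which gives the dimension. An element of $\exp(\CC h)$ sending $e$ to $te$ sends $F$ to $tF$, so $\Gamma$ is a cone.

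By Lemma \ref{lem:Delta}, every $(y',z)\in\Gamma$ satisfies $z\in\partial\Ocal$ and $y'+z\in\widehat O$. As $O$ is projective, $\widehat O\cap\partial\Ocal=\{0\}$. Hence $y'=0$ forces $z=0$, and the first projection is finite. Finally, $\dim Sy=\dim[\sfr(\ge0),y]+\nu(y)=\dim Y+\nu(y)$.
\end{proof}

\section{Root vectors of degree two}\label{sec:root}

In this section, $\sfr$ is simple and $\Ocal\ne\Omin$. Roots are taken with respect to a Cartan subalgebra containing $h$.

\begin{proposition}\label{prop:cases}
There is a root vector $y\in\sfr(2)$ with $\nu(y)<n$, unless one of the following holds, up to an automorphism of $\sfr$:
\begin{enumerate}
\item[(I)] $\sfr(\ge3)=0$, and there is a long root vector $y\in\sfr(2)$ such that $\nu(y)=n$ and $Y=\overline{S_{0}y}$ is a hypersurface in $\sfr(2)$;
\item[(II)] $\sfr=\sofr(N)$ with $N\ge7$, and $Z=Z_{[3,2^{2},1^{N-7}]}$;
\item[(III)] $\sfr=\slfr(3)$ and $Z=Z_{[3]}$;
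\item[(IV)] $\sfr=G_{2}$ and $Z=Z_{\tilde A_{1}}$.
\end{enumerate}
\end{proposition}

This follows from Lemmas \ref{lem:long} and \ref{lem:short} below.

\begin{lemma}\label{lem:long}
Let $\beta$ be a long root with $\beta(h)=2$, and put $y=E_{\beta}$. Then $\nu(y)\le n$, and equality implies (I), (II) or (III).
\end{lemma}

\begin{proof}
Put $h':=h-h_{\beta}$, and let $\sfr_{i,j}\subset\sfr(i+j)$ be the space on which $h_{\beta}$ and $h'$ act by $i$ and $j$. Since $\beta$ is long, $|i|\le2$, and the only spaces with $i=\pm2$ are $\sfr_{\pm2,0}=\CC E_{\pm\beta}$. Put
\[
u_{j}:=\dim\sfr_{1,j},\qquad g_{j}:=\dim\sfr_{0,j},
\]
and write $u_{\ge k}$ and $g_{\ge k}$ for the sums over $j\ge k$. The action of $E_{\pm\beta}$ and the Killing form show that all four spaces $\sfr_{\pm1,\pm j}$ have dimension $u_{j}$. The formula $[\xi,\eta]=\omega(\xi,\eta)E_{-\beta}$ defines a symplectic form $\omega$ on $\sfr_{-1,0}$, so $u_{0}$ is even. We have
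\[
\dim\sfr(1)=u_{0}+g_{1}+u_{2},\quad \dim\sfr(\ge2)=1+u_{\ge1}+g_{\ge2}+u_{\ge3},\quad \nu(y)=1+u_{0}+u_{\ge1}.
\]
Thus \eqref{eq:n} gives
\begin{equation}\label{eq:count}
2(n-\nu(y))=(2g_{\ge2}-u_{0})+(g_{1}+u_{2}+2u_{\ge3}-2).
\end{equation}
The subspace $[\sfr(0),y]=\sfr_{2,0}\oplus\sfr_{1,1}$ has codimension $g_{2}+u_{3}$ in $\sfr(2)$. As $y\notin\Ocal$,
\begin{equation}\label{eq:nonmin}
g_{2}+u_{3}>0 .
\end{equation}
We also have the implication
\begin{equation}\label{eq:half}
u_{j}>0\quad\Longrightarrow\quad 2g_{j}\ge u_{0}\qquad(j\ge1).
\end{equation}
Indeed, take $0\ne v\in\sfr_{1,j}$. If $\xi,\eta\in\sfr_{-1,0}$ commute with $v$, then $\omega(\xi,\eta)[E_{-\beta},v]=0$. Hence the kernel of $\ad v:\sfr_{-1,0}\to\sfr_{0,j}$ is isotropic.

\emph{Case 1: $u_{\ge2}=0$.} By \eqref{eq:nonmin}, there is a nonzero $x\in\sfr_{0,-2}$. For weight reasons, $x$ commutes with $E_{\pm\beta}$, $\sfr_{\pm1,0}$ and $\sfr_{1,-1}$. The spaces $\sfr_{i,j}$ with $i\ne0$ generate $\sfr$, and $\sfr_{-1,1}=[E_{-\beta},\sfr_{1,1}]$, $\sfr_{-1,-1}=[E_{-\beta},\sfr_{1,-1}]$. Therefore $[x,\sfr_{1,1}]\neq0$.

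The skew form $\Omega(a,a'):=b(x,[a,a'])$ is invariant under the centralizer of $x$. Hence
\[
(v,v')\mapsto\Omega(v,[E_{-\beta},v'])=b([x,v],[E_{-\beta},v'])
\]
is a nonzero symmetric form on $\sfr_{1,1}$. Choose $v\in\sfr_{1,1}$ not isotropic for it. For $\xi,\eta\in\sfr_{-1,0}$, invariance gives
\[
2\,\Omega([\xi,v],[\eta,v])=-\Omega(v,[[\xi,\eta],v])=-\omega(\xi,\eta)\,\Omega(v,[E_{-\beta},v]).
\]
So $\ad v:\sfr_{-1,0}\to\sfr_{0,1}$ is injective, and $g_{1}\ge u_{0}$. Now \eqref{eq:count} reads
\[
2(n-\nu(y))=2(g_{\ge2}-1)+(g_{1}-u_{0})\ge0.
\]
Equality forces $g_{2}=1$ and $g_{\ge3}=0$, which gives (I).

\emph{Case 2: $u_{j}>0$ for some $j\ge2$.} The first bracket in \eqref{eq:count} is non-negative by \eqref{eq:half}. So is the second, since $g_{1}+u_{2}=\dim\sfr(1)-u_{0}$ is even and $u_{2}+2u_{\ge3}>0$. Suppose that $\nu(y)=n$. Then
\[
g_{\ge2}=g_{j}=u_{0}/2,\qquad g_{1}+u_{2}+2u_{\ge3}=2 .
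\]

Assume that $j\ge3$. Then $u_{\ge3}=1$ and $g_{1}=u_{2}=g_{2}=0$, and \eqref{eq:nonmin} gives $j=3$. We claim that $u_{0}=0$. If not, $u_{1}=0$ by \eqref{eq:half}, so $\sfr(2)=\CC E_{\beta}\oplus\CC E_{\gamma}$ with $\gamma(h_{\beta})=-1$. Neither $\beta-\gamma$ nor $\beta+2\gamma$ is a root, the latter because $\sfr(6)=0$. Thus $\beta(h_{\gamma})=-1$. As $h\in[\sfr(2),\sfr(-2)]$, we get $h=2h_{\beta}+2h_{\gamma}$. Then $\sfr(1)=0$, contradicting $u_{0}>0$.

Hence $g_{k}=0$ for all $k\neq0$, and the centralizer of $h_{\beta}$ has the independent central elements $h_{\beta}$ and $h'$. This happens only for $\sfr=\slfr(N)$. There $h'$ has two eigenspaces in $\bigoplus_{k}\sfr_{1,k}$, each of dimension $N-2$. So $N=3$, and (III) holds.

Assume that $j=2$. Then $u_{\ge3}=g_{\ge3}=0$, and $u_{0}=2g_{2}>0$ by \eqref{eq:nonmin}. Since $u_{2}=\dim\sfr(3)$ is even, $u_{2}=2$ and $g_{1}=0$. By \eqref{eq:half}, $u_{1}=0$. So $\ad h'$ has only the eigenvalues $0,\pm2$, and it defines an irreducible Hermitian symmetric space of dimension $k=4+g_{2}\ge5$. Moreover $\dim X=1+u_{0}+2u_{2}=2k-3$. The pairs $(k,\dim X)$ for the irreducible Hermitian symmetric spaces are
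\[
(pq,\,2p+2q-3),\quad (N-2,\,2N-7),\quad \big(\tbinom{l}{2},\,4l-7\big),\quad\big(\tbinom{l+1}{2},\,2l-1\big),\quad(16,21),\quad(27,33).
\]
Only the quadrics $\QQ^{N-2}$ with $N\ge7$ satisfy both conditions, the spinor variety with $l=4$ being $\QQ^{6}$. Up to an automorphism, we therefore have $\sfr=\sofr(N)$, $h'=(2,0,\dots,0)$ and $\beta=\epsilon_{2}+\epsilon_{3}$. Thus $h=(2,1,1,0,\dots,0)$, and (II) holds.
\end{proof}

\begin{lemma}\label{lem:short}
If no long root $\beta$ has $\beta(h)=2$, then either (IV) holds, or $\nu(y)<n$ for some root vector $y\in\sfr(2)$.
\end{lemma}

\begin{proof}
The algebra $\sfr$ is not simply laced. If $\sfr(1)=0$, then $n=\dim\sfr(<0)-1$, so it suffices to find two root vectors in $\sfr(<0)$ commuting with $y$. In classical types, write $h=(h_{1},\dots,h_{l})$ with $h_{i}\ge0$, up to renumbering.

\emph{Type $B_{l}$, $l\ge3$.} If the partition has an even part, then $h_{1}=h_{2}=1$. If it has an odd part greater than $3$, then $(h_{1},h_{2})=(4,2)$. Otherwise it has at least three parts, all odd, and $(h_{1},h_{2})=(2,0)$. In each case one of $\epsilon_{1}\pm\epsilon_{2}$ has degree $2$, so this type does not occur.

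\emph{Type $C_{l}$.} An even part would give a root $2\epsilon_{i}$ of degree $2$. So all parts are odd and have even multiplicity. Thus $\sfr(1)=0$ and $(h_{1},h_{2},h_{3})=(2,2,0)$. The vector $y=E_{\epsilon_{1}-\epsilon_{3}}$ commutes with $E_{-2\epsilon_{2}}$ and $E_{-\epsilon_{2}-\epsilon_{3}}$.

\emph{Type $F_{4}$.} We use the weighted Dynkin diagrams in \cite[\S8.4]{CM}. For each non-minimal orbit other than $\tilde A_{2}$, one of the long roots
\[
\alpha_{1},\quad\alpha_{2},\quad\alpha_{2}+2\alpha_{3},\quad\alpha_{2}+2\alpha_{3}+2\alpha_{4},\quad\alpha_{1}+2\alpha_{2}+2\alpha_{3}
\]
has degree $2$. For $\tilde A_{2}$ we have $h=(4,0,0,0)$, so $\sfr(1)=0$. The root vector of $\frac12(\epsilon_{1}+\epsilon_{2}+\epsilon_{3}+\epsilon_{4})$ commutes with $E_{\epsilon_{i}-\epsilon_{1}}$ for $i=2,3,4$.

\emph{Type $G_{2}$.} For the regular and subregular orbits, the long simple root has degree $2$. This leaves (IV).
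\end{proof}

\section{Finite covers of adjoint varieties}\label{sec:descent}

In this section, $\sfr$ is simple and not of type $C$. Let $\delta$ be the highest root, and $\sfr_{i}$ the $i$-eigenspace of $h_{\delta}$. The centralizer of $E_{\delta}$ is $\sfr^{\natural}\oplus\sfr_{1}\oplus\sfr_{2}$ with $\sfr^{\natural}\subset\sfr_{0}$. The bracket makes $\sfr_{1}$ a symplectic vector space, and $D_{[E_{\delta}]}=\Hom(\sfr_{2},\sfr_{1})$.

Each simple root $\alpha$ not orthogonal to $\delta$ gives a line $\PP(\CC E_{\delta}\oplus\CC E_{\delta-\alpha})\subset X$. Its $S$-orbit $\Fcal_{\alpha}$ is a projective family of lines, and every nonzero effective divisor has positive degree on one of these families. The lines of $\Fcal_{\alpha}$ through $[E_{\delta}]$ form an irreducible variety. Their directions span an irreducible summand $U_{\alpha}\subset\sfr_{1}$, on which $\sfr^{\natural}$ acts faithfully.

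Outside type $A$, there is one such root, and $U_{\alpha}=\sfr_{1}$. In type $A$, there are two, and the $U_{\alpha}$ are Lagrangian. They give the two summands of $D$, which are the relative tangent bundles of the two projections of $X=\PP T^{*}\PP^{m}$ onto projective spaces.

Let $\Ecal$ be the homogeneous vector bundle on $X$ whose fiber at $[y]$ is $\Hom(\CC y,\sfr^{y}/\CC y)$, where $\sfr^{y}$ is the centralizer of $y$. For $TX$ outside type $A$, the next proposition is contained in the results of Hwang and Mok \cite{HM,Hwang}. We need it mainly for $\Ecal$.

\begin{proposition}\label{prop:descent}
Let $f:W\to X$ be a finite surjective morphism from a variety, and let $\Vcal$ be $\Ecal$ or $TX$. Every section of $f^{*}\Vcal$ is the pull-back of a section of $\Vcal$.
\end{proposition}

\begin{proof}
\emph{Step 1.} For each line $\ell\in\Fcal_{\alpha}$, we define a map $\rho_{\ell}$ from $\Vcal|_{\ell}$ to a trivial bundle, compatibly with the action of $S$. The common kernels of the $\rho_{\ell}$, over the lines $\ell\in\Fcal_{\alpha}$ through each point, form a homogeneous subbundle $\Kcal_{\alpha}\subset\Vcal$. We show that $\Kcal_{\alpha}$ is zero or, in type $A$, possibly a summand of $D$.

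Let $\Vcal=\Ecal$ and $\ell=\PP(\Pi)$. As $\Pi$ is abelian, there is a well-defined map
\[
\rho_{\ell}:\Hom(\CC y,\sfr^{y}/\CC y)\to\Hom(\textstyle\bigwedge^{2}\Pi,\sfr),\qquad (y\mapsto z)\longmapsto(y\wedge v\mapsto[z,v]).
\]
Its target is independent of $[y]\in\ell$. At $y=E_{\delta}$, the common kernel consists of the $z\in\sfr^{\natural}\oplus\sfr_{1}$ that commute with $U_{\alpha}$. This is the symplectic orthogonal of $U_{\alpha}$ in $\sfr_{1}$, as required.

Let $\Vcal=TX$ and $\dim X=2d-1$. The bundle $TX|_{\ell}$ is globally generated of degree $d$ and contains $T\ell$. Its positive part therefore has rank at most $d-1$. Let $\rho_{\ell}$ be the quotient by this part. The only possible nonzero homogeneous subbundles of $TX$ of rank at most $d-1$ are the summands of $D$ in type $A$.

\emph{Step 2.} We claim that $f^{*}\Kcal_{\alpha}$ has no nonzero section. Only type $A$ needs an argument. The relative tangent bundle of one projection restricts to $\Omega^{1}_{\PP^{m-1}}(1)$ on the fibers of the other. On an irreducible finite cover of $\PP^{m-1}$, a section of the pull-back of this bundle is a constant linear form vanishing at every point. Hence it is zero.

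\emph{Step 3.} Let $s$ be a section of $f^{*}\Vcal$. After passing to a further cover, we may assume that $W$ is normal and $f$ is Galois. Since $X$ is smooth and simply connected, purity of the branch locus shows that the Galois group is generated by elements fixing a prime divisor pointwise. Let $\tau$ be such an element and $R$ such a divisor. It suffices to prove that $t:=\tau^{*}s-s$ is zero. Note that $t$ vanishes on $R$.

Choose $\alpha$ such that $f(R)$ meets every line of $\Fcal_{\alpha}$. The incidence variety
\[
\Ucal:=\{(a,\ell)\in W\times\Fcal_{\alpha}: f(a)\in\ell\}
\]
is irreducible, being a bundle over $W$ with irreducible fibers. Let $\Ucal\to\Fcal'\to\Fcal_{\alpha}$ be the Stein factorization. The closed subset $\{a\in R\}$ of $\Ucal$ surjects onto $\Fcal_{\alpha}$, and hence onto the irreducible variety $\Fcal'$. So every connected component of every curve $f^{-1}(\ell)$ meets $R$.

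The vector-valued function $\rho_{\ell}(t)$ is constant on such a component, and therefore vanishes. Thus $t$ is a section of $f^{*}\Kcal_{\alpha}$, and $t=0$ by Step 2.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $\sfr'$ be a simple Lie algebra with adjoint variety $X'$. A linear isomorphism $T:\sfr\to\sfr'$ mapping $X$ onto $X'$ is a scalar multiple of a Lie algebra isomorphism.
\end{lemma}

\begin{proof}
As $X'$ contains lines, $\sfr'$ is not of type $C$. By \cite{Demazure}, $\Aut(X)^{0}$ and $\Aut(X')^{0}$ are the adjoint groups. So there is an isomorphism $\phi:\sfr\to\sfr'$ with $T(\ad x)T^{-1}=\ad\phi(x)$. By Schur's lemma, $\phi^{-1}T$ is a scalar.
\end{proof}

\section{Subvarieties of the extremal orbits}\label{sec:extremal}

We now examine the cases of Proposition \ref{prop:cases}. Throughout, $O\subset Z$ is a projective subvariety.

\begin{proposition}\label{prop:I}
Assume (I), that $\sfr$ is not of type $C$, and that $\dim O=n$. Then $O$ is a smooth Legendrian subvariety, homogeneous under the identity component of the fixed group of an involution of $S$.
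\end{proposition}

\begin{proof}
The top degree piece $\sfr(2)$ is an irreducible $S_{0}$-module, and long roots are extremal weights of it. So $Y$ is the cone over the highest weight orbit, and it is cut out by quadrics \cite{Lichtenstein}. Being an irreducible hypersurface that spans $\sfr(2)$, it is the zero locus of a semi-invariant quadratic form $q$ of rank at least $3$. This form is non-degenerate by irreducibility of $\sfr(2)$.

The center of $S_{0}$ acts on $\sfr(2)$ by scalars. Hence $\Delta/q^{\dim\sfr(2)}$ is $S_{0}$-invariant, and so constant. It follows that $\sfr(2)\setminus Y\subset\Ocal$ and
\[
F=\{y'\in\sfr(2): q(y')=q(e-y')=0\}.
\]
This is an irreducible affine quadric, stable under $y'\mapsto e-y'$. Therefore the cone $\Gamma$ of Proposition \ref{prop:bound} is irreducible, lies in $\overline{\Omin}\times\overline{\Omin}$, and is stable under exchanging the factors. As $\sfr(2)$ is abelian, $[y',z]=0$ for all $(y',z)\in\Gamma$. Since $\dim O=\nu(y)$, the first projection $f:\PP(\Gamma)\to X$ is finite and surjective.

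The second coordinate $z$ defines a section of $f^{*}\Ecal$. By Proposition \ref{prop:descent}, two points $(y',z)$ and $(y',z')$ of $\Gamma$ with $y'\ne0$ satisfy $z'=z+ty'$ for some $t\in\CC$. For general $y'$, the point $(y',z)$ lies in $\Gamma^{\circ}$, and after translating by $S$ we may assume $y'\in F$ and $z=e-y'$. Then $q(z')=t\,q(e)$. As $z'\notin\Ocal$, we get $t=0$. So $f$ is birational, and hence an isomorphism.

By the Borel--Weil theorem, $H^{0}(X,\Lcal)=\sfr^{*}$. Thus $\Gamma$ is the graph over $\overline{\Omin}$ of a linear map $T:\sfr\to\sfr$. The symmetry of $\Gamma$ gives $T^{2}=1$ and $T(X)=X$. By Lemma \ref{lem:linear}, $T=c\,\theta$ with $\theta\in\Aut(\sfr)$. The automorphism $\theta^{2}$ is a scalar, so $\theta^{2}=1$ and $c=\pm1$. We have obtained
\[
\widehat O=(1+c\,\theta)(\overline{\Omin}),\qquad [y',\theta y']=0\quad\text{for all }y'\in\Omin .
\]

Choose a $\theta$-stable Borel subalgebra and a $\theta$-stable Cartan subalgebra in it \cite[Theorem 7.5]{Steinberg}. Normalize $E_{\pm\delta}$ so that $[E_{\delta},E_{-\delta}]=h_{\delta}$. If $\theta E_{\delta}=-E_{\delta}$, then $y'=E_{\delta}+h_{\delta}-E_{-\delta}\in\Omin$ has $\theta y'=2h_{\delta}-y'$, which does not commute with $y'$. So $\theta E_{\delta}=E_{\delta}$, and $(1+c)E_{\delta}\in\widehat O$. Since $\widehat O$ misses $\Omin$, we get $c=-1$.

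Thus $\widehat O$ lies in the $(-1)$-eigenspace of $\theta$. It is stable under the connected group $K$ whose Lie algebra $\kfr$ is fixed by $\theta$. For $x$ in that eigenspace, $\dim[\kfr,x]=\frac12\dim[\sfr,x]$ by \cite[Proposition 5]{KR}. So every $K$-orbit in $O$ has dimension $n$, and $O$ is a single orbit. It is Legendrian by \eqref{eq:integral}.
\end{proof}

The adjoint varieties of type $C$ contain no lines, so we use Chern classes instead.

\begin{proposition}\label{prop:IC}
Assume (I), that $\sfr=\spfr(V)$ with $\dim V=2l$, and that $\dim O=n$. Then $O$ is as in Theorem \ref{thm:simple}(b).
\end{proposition}

\begin{proof}
Here $\sfr=S^{2}V$ and $\sfr(2)=S^{2}V(1)$, where $V(1)$ is the $1$-eigenspace of $h$. The cone $Y$ consists of the squares, and it is a hypersurface only if $\dim V(1)=2$. So $n=2l-2$, and $Z$ consists of the points $[uv]$ with $u,v\in V$ independent and orthogonal.

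Let $\tilde O\subset\PP(V)\times\PP(V)$ be a subvariety mapping finitely onto $O$ under $([u],[v])\mapsto[uv]$. Let $a_{1},a_{2}$ be the hyperplane classes, and $O_{1},O_{2}$ the two projections of $\tilde O$. On $\tilde O$, the line $\CC v$ is a subbundle of $u^{\perp}/\CC u$. The latter has rank $n$ and total Chern class $(1-a_{1}^{2})^{-1}$. Hence the top Chern class of $\Hom(\CC v,u^{\perp}/\CC u)$ vanishes:
\[
\sum_{k\text{ even}}a_{1}^{k}a_{2}^{n-k}\cdot\tilde O=0 .
\]
Each number $a_{1}^{k}a_{2}^{n-k}\cdot\tilde O$ is non-negative. It is positive exactly when $n-\dim O_{2}\le k\le\dim O_{1}$ \cite[Theorem A]{CCLMZ}. This non-empty interval contains no even integer, so it is a single point. Thus $\dim O_{1}+\dim O_{2}=n$ and $\tilde O=O_{1}\times O_{2}$.

The linear spans $V_{i}$ of the cones $\widehat O_{i}$ are then orthogonal, and $\dim V_{1}+\dim V_{2}\ge n+2=2l$. So $V_{2}=V_{1}^{\perp}$ and $O_{i}=\PP(V_{i})$. As $\tilde O$ misses the diagonal, $V=V_{1}\oplus V_{2}$.
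\end{proof}

\begin{proposition}\label{prop:II}
Assume (II). If $N\ge8$, then $\dim O<n$. If $N=7$ and $\dim O\ge2$, then $O$ lies in an $S$-translate of the quadric of Theorem \ref{thm:simple}(d).
\end{proposition}

\begin{proof}
By \eqref{eq:n}, $n=2N-9$. For $[x]\in Z$, the matrix $x^{2}$ is symmetric of rank one, with isotropic image. So $[x]\mapsto[x^{2}]$ maps $Z$ to a Veronese image of $\QQ^{N-2}$. This map is defined by sections of $\Lcal^{2}$ without common zeros, so it is finite on $O$. Hence $\dim O\le N-2$, which is less than $n$ for $N\ge8$.

Let $N=7$, and let $K=G_{2}\subset S$. Choose $e\in\kfr^{\perp}$ so that $K\cdot[e]$ is the quadric $\QQ^{5}$ in (d). Then $\dim K_{[e]}=9$ and $\dim S_{[e]}=10$. The group $\exp(\CC e)$ is normal in $S_{[e]}$ and meets $K$ trivially. So $H:=K_{[e]}\exp(\CC e)$ has finite index in $S_{[e]}$, and $S/H\to Z$ is finite. Moreover, $S/K_{[e]}\to S/H$ is a torsor under the pull-back of $\Lcal^{-1}$: over $gH$, a vector $x\in\CC\, ge$ acts by $\exp(x)$.

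Let $O'$ be the normalization of a subvariety of $S/H$ mapping onto $O$. It is a normal projective variety of dimension at least $2$, so $H^{1}(O',\Lcal^{-1})=0$ by Mumford's vanishing theorem \cite{Mumford}. Hence $O'\to S/H$ lifts to $S/K_{[e]}$. The composite $O'\to S/K$ is constant, since $S/K$ is affine. If its value is $gK$, then $O\subset gK\cdot[e]$.
\end{proof}

\begin{proposition}\label{prop:small}
In cases (III) and (IV), $\dim O<n$.
\end{proposition}

\begin{proof}
Put $\lambda=c_{1}(\Lcal)$, and work in the rational cohomology of $Z$.

In case (III), $n=2$. The kernels of the powers of $x$, for $[x]\in Z$, filter the trivial bundle $\CC^{3}$ with graded pieces $M\otimes\Lcal^{-1}$, $M$, $M\otimes\Lcal$, for a line bundle $M$. From $c_{1}=c_{2}=0$ we get $c_{1}(M)=0$ and $\lambda^{2}=0$. So $Z$ contains no projective surface.

In case (IV), $n=3$, and $\sfr(1),\sfr(2),\sfr(3)$ have dimensions $2,1,2$. Since $\ad e:\sfr(1)\to\sfr(3)$ is bijective, $S_{[e]}=S_{0}\ltimes\exp(\sfr(\ge2))$. Let $V$ be the $7$-dimensional representation. Its $h$-eigenspaces $V(2),\dots,V(-2)$ have dimensions $1,2,1,2,1$. The plane $V(1)$ is killed by $\sfr(\ge2)$, so it is $S_{[e]}$-stable. It defines a subbundle $M$ of rank two in the trivial bundle $V$ on $Z$.

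Both $V(2)$ and $\det V(1)$ have the same weight as $\sfr(2)$. So $c_{1}(M)=-\lambda$, and $V$ is filtered by $\Lcal^{-1}$, $M$, a trivial line bundle, $M^{*}$ and $\Lcal$. The relation $c_{2}(V)=0$ gives $c_{2}(M)=\lambda^{2}$. Therefore
\[
c_{3}(V/M)=-c_{1}(M)^{3}+2c_{1}(M)c_{2}(M)=-\lambda^{3}.
\]
The bundle $V/M$ is globally generated, so this class has non-negative degree on every projective threefold. Hence $Z$ contains none.
\end{proof}

\section{Proofs of the main theorems and corollaries}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
By Propositions \ref{prop:bound} and \ref{prop:cases}, $\dim O<n$ outside the cases (I)--(IV), and $\dim O\le n$ in case (I). Propositions \ref{prop:II} and \ref{prop:small} give $\dim O\le n$ in the other three cases. If $\dim O=n$, Propositions \ref{prop:I}--\ref{prop:small} show that $O$ is smooth, Legendrian, and homogeneous under its stabilizer. Kwon's theorem then identifies $O$ with one of (a)--(f). It also shows that each of these is Legendrian, and hence of dimension $n$.
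\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semisimple}]
(1) Write $\Ocal=\Ocal_{1}\times\dots\times\Ocal_{k}$, where $k\ge2$ and the $\Ocal_{i}$ are nonzero orbits in the simple ideals. Each projection $f_{i}:O\to\PP(\Ocal_{i})$ is finite. Hence
\[
\dim O+1\le\min_{i}\dim\Ocal_{i}\le\tfrac{2}{k}(n+1).
\]
If $\dim O=n$, then $k=2$, both $\Ocal_{i}$ have dimension $n+1$, and both $f_{i}$ are surjective. So $\PP(\Ocal_{i})$ is projective, and it is the adjoint variety $X_{i}$ of $\sfr_{i}$.

(2) Let $U:=\PP(V_{1}\oplus V_{2})\setminus(\PP(V_{1})\cup\PP(V_{2}))$. The given map $\varphi:U\to Z$ is an \'etale double cover preserving the contact structures \cite[Lemma 6.4]{Kwon}. Its covering involution is $\sigma[v_{1}+v_{2}]=[v_{1}-v_{2}]$. This proves the first assertion.

Let $\tilde O\subset\PP^{4l-1}$ be a non-linear closed Legendrian subvariety, and let $g\in\mathrm{Sp}(V_{1}\oplus V_{2})$ be general. We use Kleiman's theorem on general translates \cite{Kleiman} twice. First, $\dim\tilde O+\dim\PP(V_{i})<4l-1$, so $g\tilde O\subset U$. Next, consider the homogeneous variety of pairs of distinct orthogonal points of $\PP^{4l-1}$, of dimension $8l-3$. It contains the graph of $\sigma|_{U}$, of dimension $4l-1$. It meets $\tilde O\times\tilde O$ in dimension at most $4l-3$, because the span of $\tilde O$ is not isotropic. Therefore $g\tilde O\cap\sigma(g\tilde O)=\emptyset$, and $\varphi$ embeds $g\tilde O$.

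The preimage under $\varphi$ of a graph \eqref{eq:graph} is a union of two linear spaces. So $\varphi(g\tilde O)$ is not such a graph. By Kwon's theorem, it is not homogeneous under its stabilizer.

(3) We may assume that $\sfr_{1}$ is not of type $C$. The variety $O$ is smooth. For a vector field $\xi$ on $O$, Proposition \ref{prop:descent} shows that $df_{1}(\xi)$ is the pull-back of a vector field on $X_{1}$. The ramification locus of $f_{1}$ is therefore stable under $\Aut(O)^{0}$, and so it is empty. As $X_{1}$ is simply connected, $f_{1}$ is an isomorphism.

The canonical bundle of $X_{i}$ is $\Lcal^{-(n+1)/2}$, and $f_{1}^{*}\Lcal=f_{2}^{*}\Lcal$. Hence the ramification divisor of $f_{2}$ is zero, and $f_{2}$ is an isomorphism too. By the Borel--Weil theorem, $\widehat O$ is the graph over $\overline{\Omin(\sfr_{1})}$ of a linear isomorphism $T:\sfr_{1}\to\sfr_{2}$. By Lemma \ref{lem:linear}, $T=c\,\phi$ for a Lie algebra isomorphism $\phi$. So $O$ is an orbit of the subgroup with Lie algebra $\{x+\phi(x):x\in\sfr_{1}\}$. Now \eqref{eq:integral} gives $(1+c)\,b(\sfr_{1},y)=0$ for $y\in\Omin(\sfr_{1})$. Hence $c=-1$.
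\end{proof}

Theorem \ref{thm:simple} has the following immediate consequence.

\begin{coro}\label{coro:existence}
Let $\sfr$ be simple. A non-projective nilpotent orbit in $\PP(\sfr)$ contains a projective Legendrian subvariety if and only if, up to an automorphism of $\sfr$, it appears in Theorem \ref{thm:simple}(a)--(f). In that case these subvarieties form finitely many $S$-orbits. In particular, for $\sfr=\slfr(2l+1)$, $G_{2}$, $E_{7}$ and $E_{8}$, no non-projective nilpotent orbit contains one.
\end{coro}

We can also remove equivariance from the classification of Legendrian embeddings into non-projective orbits.

\begin{coro}\label{coro:nonequivariant}
Let $\sfr$ be semi-simple, and let $Z\subset\PP(\sfr)$ be a non-projective nilpotent orbit that lies in no $\PP(\mathfrak i)$ with $\mathfrak i$ a proper ideal. The following are equivalent:
\begin{enumerate}
\item some Legendrian subvariety of $Z$ is isomorphic to a rational homogeneous space, but is not homogeneous under its stabilizer in $S$;
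\item $\sfr=\spfr(2l)\oplus\spfr(2l)$ for some $l\ge1$, and $Z=\PP(\Omin\times\Omin)$.
\end{enumerate}
\end{coro}

\begin{proof}
Theorems \ref{thm:simple} and \ref{thm:semisimple} show that (1) implies (2). For the converse, apply Theorem \ref{thm:semisimple}(2) to the twisted cubic in $\PP^{3}$ if $l=1$, and to the Segre product $\PP^{1}\times\QQ^{2l-2}\subset\PP^{4l-1}$ if $l\ge2$. Both are Legendrian \cite{LM}.
\end{proof}

In the remaining case, a projective Legendrian subvariety is a correspondence between two adjoint varieties, finite over both, that respects the contact structures. Such correspondences are abundant when both algebras are of type $C$, by Theorem \ref{thm:semisimple}(2). We have not been able to decide the other cases.

\begin{prob}\label{prob:open}
Let $\sfr_{1}$ and $\sfr_{2}$ be simple Lie algebras, not both of type $C$. Is every projective Legendrian subvariety of $\PP(\Omin(\sfr_{1})\times\Omin(\sfr_{2}))$ a graph \eqref{eq:graph}?
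\end{prob}

\end{document}
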